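\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}
\newcommand{\maL}{\mathcal L}
\newcommand{\maK}{\mathcal K}
\newcommand{\maH}{\mathcal H}
\newcommand{\maP}{\mathcal P}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\es}{\mathrm{es}}
\newcommand{\ep}{\epsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\what}{\widehat}

\begin{document}

\title[A short proof of the equivariant PPV theorem]{A short proof of the equivariant PPV theorem\\ and of Paschke-Higson duality}
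\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the equivariant, localized and norm-controlled Pimsner-Popa-Voiculescu theorem of Benameur and Roy. No absorption theorem is assumed. The proof works for any compact metrizable parameter space and any countable group, and it produces unitaries of arbitrarily small propagation. We deduce Paschke-Higson duality for transformation groupoids, in both degrees.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Paschke-Higson duality describes $K$-homology as the $K$-theory of an algebra of pseudolocal operators modulo locally compact ones \cite{Paschke, Higson}. This description turns the Baum-Connes assembly map into a boundary map, and so leads to the Higson-Roe exact sequence. Its analytic input is Voiculescu's theorem \cite{Voiculescu}, by which an ample representation absorbs every other one up to small compact errors. Pimsner, Popa and Voiculescu (PPV) extended that theorem to families parametrized by a finite-dimensional compact space $X$ \cite{PPV}, and Kasparov gave a version for Hilbert modules \cite{Kasparov}.

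For a transformation groupoid $X\rtimes\Gamma$ one wants intertwining unitaries which are exactly $\Gamma$-invariant, and whose supports are controlled over a proper $\Gamma$-space $Z$. Benameur and Roy constructed such unitaries in \cite[Theorem 1.6]{BR} and derived the corresponding duality \cite[Theorems 1.7 and 1.8]{BR}, which is used in \cite{BR2}. Their proof applies the PPV theorem over the support of a cutoff function, compresses and dilates the resulting unitary, and spreads it over $\Gamma$. A shift argument then gives a localized unitary. A second averaging and a second shift argument make it invariant. The norm estimates come from going through these steps again, starting from a quantitative PPV theorem which is derived from \cite[Proposition 2.8]{PPV}. We know of no other proof of their theorem. For later work on Paschke duality and on Roe algebras of groupoids, see \cite{BEL, Guo, Mao}.

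The present proof consists of one lemma, two propositions and one shift argument. It uses none of the absorption theorems above: its only inputs are the Hahn-Banach theorem, partitions of unity and quasicentral approximate units. Three observations account for the economy.
\begin{enumerate}
\item The representations in the theorem have infinite multiplicity. Approximations made near different points of $X$ can therefore be placed in orthogonal copies and patched directly. This replaces the theory of $X$-extensions, and the dimension of $X$ plays no role.
\item The isometries obtained in this way have compact coordinates. They can therefore be built between submodules supported in small subsets of $Z$, and they remain adjointable in the ambient modules. No complement, stabilization or dilation is needed.
\item The translates of these local isometries form at once an invariant isometry. Its commutator with a compactly supported element has finitely many nonzero entries, so compactness and norm control are inherited together.
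\end{enumerate}
The result is also stronger than the original one. The space $X$ need not be finite-dimensional, $\Gamma$ need not be finitely generated, ampleness is replaced by a necessary and sufficient condition on kernels, and the bound $7$ for the propagation index becomes $0$.

Most of the individual devices are classical. Lemma \ref{Fell} is a family version of Fell's argument for weak containment \cite[3.4.1]{Dixmier}. Proposition \ref{Local} follows Arveson's method \cite{Arveson}. It is an instance of the principle that weak containment implies absorption for infinite repeats, see \cite{Kasparov, DE} and especially Gabe and Szab\'o \cite[Section 3]{GS}. The equivariant absorption in \cite{GS}, like that behind Thomsen's duality \cite{Thomsen}, does not provide exact invariance or control of supports. Assembling local isometries by a partition of unity is the usual way to construct covering isometries, see \cite[Chapter 12]{HR} and \cite{BR, Mao}, and the shift argument is that of \cite{PPV}. The averaging of operators and the bilateral shift in Section \ref{Duality} are standard as well \cite[Chapters 8 and 12]{HR}. Our contribution is the arrangement (1)--(3), and the strengthening that it gives.

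\section{Statement of the theorems}\label{Statements}

Throughout, $\Gamma$ is a countable discrete group. It acts on a compact metrizable space $X$, and it acts properly on a second countable locally compact Hausdorff space $Z$. We fix a separable $\Gamma$-$C^*$-algebra $A$ which is proper over $Z$, that is, endowed with a nondegenerate equivariant $*$-homomorphism from $C_0(Z)$ to the center of $M(A)$. A \emph{cutoff function} is a continuous map $\chi:Z\to[0,1]$ such that the family $(g\supp\chi)_{g\in\Gamma}$ is locally finite and $\sum_g g(\chi)=1$. Every proper action has one \cite[Section 6]{Tu}.

By a \emph{module} we mean a countably generated Hilbert $C(X)$-module $E$ with a $*$-homomorphism $A\to\maL(E)$, which we omit from the notation. Here $\maL$ and $\maK$ denote the adjointable and the compact operators. The module is \emph{essential} if $AE$ is dense in $E$. In that case $M(A)$, and hence $C_b(Z)$, acts on $E$. The kernel of the representation of $A$ on the fibre $E_x$ is
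$$
I_x(E):=\{a\in A \mid \langle \xi,a\eta\rangle(x)=0\text{ for all }\xi,\eta\in E\}.
$$
The module is \emph{equivariant} if it carries an action of $\Gamma$ compatible with the inner product and with the actions on $A$ and $C(X)$. We then write $g(T)=gTg^{-1}$ for operators. We set
$$
E^\infty:=E\otimes\ell^2\N,\qquad \wt E:=E\otimes\ell^2\Gamma\otimes\ell^2\N,
$$
where $\Gamma$ acts trivially on $\ell^2\N$ and by $h\delta_g=\delta_{gh^{-1}}$ on $\ell^2\Gamma$.

\subsection{The equivariant PPV theorem}

For modules $E,F$ and $T\in\maL(E,F)$, we write $[a,T]=aT-Ta$.

\begin{definition}
A sequence of operators is \emph{null} if its terms are compact and tend to $0$ in norm. A bounded sequence $(T_n)$ in $\maL(E,F)$ is a \emph{PPV sequence} if $([a,T_n])_n$ is null for every $a\in A$.
\end{definition}

It is enough to test this on a dense set of elements $a$. PPV sequences are stable under sums, products, adjoints and null perturbations.

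\begin{definition}
Let $d$ be a continuous $\Gamma$-invariant pseudometric on $Z$. An operator $T$ between essential modules has \emph{propagation $\leq r$} if $fTf'=0$ whenever $f,f'\in C_b(Z)$ satisfy $d(\supp f,\supp f')>r$.
\end{definition}

Propagation is subadditive under composition, and for a metric it agrees with the notion used in \cite{BR}. These facts are checked in Appendix \ref{Supports}.

\begin{theorem}\label{Main}
Let $E$ and $F$ be essential equivariant modules with $I_x(E)=I_x(F)$ for all $x\in X$. For any continuous $\Gamma$-invariant pseudometric on $Z$ and any $r>0$, there is a PPV sequence of $\Gamma$-invariant unitaries $V_n\in\maL(\wt E,\wt F)$ of propagation $\leq r$.
\end{theorem}

The hypothesis is necessary, since the conclusion forces each $a\in A$ to have the same norm on $E_x$ and on $F_x$.

We now recall the terminology of \cite{BR}. The cutoff functions used there are those for which
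\begin{equation}\label{N}
N:=\#\{g\in\Gamma\mid g\supp\chi\cap\supp\chi\neq\emptyset\}<\infty .
\end{equation}
Put $W_\chi=\{\chi\neq0\}$. The support $\Supp(T)\subset Z\times Z$ of an operator $T$ is the complement of the union of the open sets $U\times U'$ such that $aTa'=0$ for all $a\in C_0(U)A$ and $a'\in C_0(U')A$. The operator is \emph{localized with propagation index $\leq k$} if $\Supp(T)$ lies in the union of the sets $g_0W_\chi\times g_kW_\chi$, taken over all chains $g_0,\dots,g_k$ with $g_iW_\chi\cap g_{i+1}W_\chi\neq\emptyset$. Index $0$, the strongest of these conditions, means that $\Supp(T)\subset\bigcup_g gW_\chi\times gW_\chi$. A $C(X)$-linear representation of $C(X,A)$ is \emph{fibrewise ample} if, on each fibre, $A$ acts nondegenerately and no nonzero element of $A$ acts as a compact operator.

The next statement contains \cite[Theorem 1.6]{BR}.

\begin{theorem}\label{BRPPV}
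Let $\chi$ be a cutoff function satisfying \eqref{N}. For $i=1,2$, let $H_i$ be a separable Hilbert space with a unitary action of $\Gamma$, and let $\what\pi_i$ be a fibrewise ample equivariant $C(X)$-linear representation of $C(X,A)$ on $E_i=C(X)\otimes H_i$. Denote its amplification to $\wt E_i$ again by $\what\pi_i$. Then there are $\Gamma$-invariant unitaries $W_n\in\maL(\wt E_1\oplus\wt E_2,\wt E_2\oplus\wt E_1)$ such that, for every $\varphi\in C(X,A)$, the operators
$$
W_n^*\big(\what\pi_2(\varphi)\oplus0\big)W_n-\big(\what\pi_1(\varphi)\oplus0\big)
$$
are compact and tend to $0$ in norm. The $W_n$ are localized with propagation index $0$. If $Z$ has a $\Gamma$-invariant metric and $r>0$ is given, they can be chosen to have propagation $\leq r$ as well.
\end{theorem}

\subsection{Paschke-Higson duality}\label{StatementDuality}

For the duality theorem we assume, as in \cite{BR}, that $Z/\Gamma$ is compact, that $Z$ has a proper $\Gamma$-invariant metric, and that $C_0(Z)$ maps into $A$ itself. Let $F$ be an essential equivariant module with $I_x(F)=0$ for all $x$, and put $\maH=\wt F$. Let $D^*_\Gamma(\maH)$ be the norm closure of the algebra of $\Gamma$-invariant operators $T$ of finite propagation such that $[a,T]$ is compact for all $a\in A$. Let $C^*_\Gamma(\maH)$ be the ideal of those $T\in D^*_\Gamma(\maH)$ for which every $Ta$ is compact, and let $Q^*_\Gamma(\maH)$ be the quotient. Using $C(X,A)$ in place of $A$ gives the same algebras.

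The Paschke-Higson map $\maP_*$ sends a projection $p$ in $M_m(Q^*_\Gamma(\maH))$ to the odd cycle $(\maH^m,2p-1)$. It sends a unitary $u$ to the even cycle $\left(\maH^m\oplus\maH^m,\left(\begin{smallmatrix}0&u^*\\u&0\end{smallmatrix}\right)\right)$. In both cases arbitrary lifts are understood.

\begin{theorem}\label{Paschke}
Under these assumptions, the maps
$$
\maP_*:K_*(Q^*_\Gamma(\maH))\longrightarrow KK^\Gamma_{*+1}(A,C(X)),\qquad *=0,1,
$$
are isomorphisms.
\end{theorem}

Taking $F=C(X)\otimes H$ with $H$ ample gives \cite[Theorem 1.7]{BR}. Taking moreover $A=C_0(Z)$ gives \cite[Theorem 1.8]{BR}.

\section{Proof of the equivariant PPV theorem}

We use the following elementary fact several times. If $T_l\in\maL(E,F_l)$ and $\sum_lT_l^*T_l$ converges strictly, then the column $T=(T_l)_l$ belongs to $\maL(E,\bigoplus_lF_l)$, and $T^*T=\sum_lT_l^*T_l$.

\subsection{Isometries without the group}

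Neither $\Gamma$ nor $Z$ plays a role in this subsection. We denote by $A^+$ the algebra $A$ with a unit adjoined.

\begin{lemma}\label{Fell}
Let $E,F$ be essential modules with $I_x(F)\subset I_x(E)$ for all $x$. Given $k\in\maK(E)$, a finite set $\Sigma\subset A^+$ and $\ep>0$, there are $m\geq1$ and $T\in\maK(E,F^m)$ such that
$$
\|T^*bT-k^*bk\|<\ep\qquad\text{for all } b\in\Sigma .
$$
\end{lemma}

\begin{proof}
We may assume that $k=\sum_{j=1}^p\xi_j\langle\zeta_j,\cdot\,\rangle$, and we look for $T$ of the form $\sum_{j=1}^p\eta_j\langle\zeta_j,\cdot\,\rangle$. It then suffices to find, for a given $\delta>0$, vectors $\eta_1,\dots,\eta_p$ in some $F^m$ such that
\begin{equation}\label{coeff}
\big|\langle\eta_j,b\eta_l\rangle(x)-\langle\xi_j,b\xi_l\rangle(x)\big|<\delta\qquad(b\in\Sigma,\ 1\leq j,l\leq p)
\end{equation}
at every $x\in X$.

Fix $x$. If $b\in A^+$ annihilates $F_x$, then $bA\subset I_x(F)\subset I_x(E)$, so $b$ annihilates $E_x$. Hence
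$$
\omega\big([b_{jl}]\big):=\sum_{j,l}\langle\xi_j,b_{jl}\xi_l\rangle(x)
$$
defines a positive functional on the image of $M_p(A^+)$ in $\maL(F_x^p)$. A self-adjoint operator on which all vector functionals are nonnegative is positive. By the Hahn-Banach theorem, $\omega$ is therefore a weak-$*$ limit of finite sums of vector functionals. Since $F\to F_x$ is onto, a sum of $m$ vector functionals has the form $[b_{jl}]\mapsto\sum_{j,l}\langle\eta_j,b_{jl}\eta_l\rangle(x)$ with $\eta_j\in F^m$. Evaluating on matrices with one nonzero entry, we obtain \eqref{coeff} at $x$. By continuity, it holds near $x$.

Cover $X$ by finitely many such neighbourhoods, with vectors $\eta_j^\alpha$ and a subordinate partition of unity $(\psi_\alpha)$. Put $\eta_j=\bigoplus_\alpha\eta_j^\alpha\psi_\alpha^{1/2}$. Then $\langle\eta_j,b\eta_l\rangle=\sum_\alpha\psi_\alpha\langle\eta^\alpha_j,b\eta^\alpha_l\rangle$, so \eqref{coeff} holds everywhere by convexity.
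\end{proof}

\begin{proposition}\label{Local}
Let $E,F$ be as in Lemma \ref{Fell}. There is a PPV sequence of isometries $s_n\in\maL(E,F^\infty)$ such that every coordinate $E\to F$ of every $s_n$ is compact.
\end{proposition}

\begin{proof}
Let $(a_j)$ be dense in $A$. The separable ideal $\maK(E)$ has an increasing approximate unit $(e_l)_{l\geq1}$ of positive contractions with $\|[a,e_l]\|\to0$ for all $a\in A$ \cite[Theorem 1]{Arveson}. Fix $n\geq1$. Pass to a sufficiently sparse subsequence, and put $e_0=0$ and $k_l=(e_l-e_{l-1})^{1/2}$. Since the square root is a uniform limit of polynomials on $[0,1]$, we can arrange that
$$
\sum_{l\geq1}k_l^2=1\ \text{ strictly},\qquad \|[a_j,k_l]\|<2^{-n-l}\quad(j\leq n+l).
$$
For any operator $T$ we have
$$
[a,T]^*[a,T]=T^*a^*aT-(T^*a^*T)a-a^*(T^*aT)+a^*(T^*T)a .
$$
Apply Lemma \ref{Fell} to $k_l$, with $\Sigma=\{1,a_j,a_j^*,a_j^*a_j\mid j\leq n+l\}$ and $\ep$ small. Comparing the identity above for $T$ and for $k_l$, we obtain $T_l\in\maK(E,F^{m_l})$ with
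$$
\|T_l^*T_l-k_l^2\|<2^{-n-l},\qquad\|[a_j,T_l]\|<2^{-n-l}\quad(j\leq n+l).
$$
So the column $t_n=(T_l)_l$ is an adjointable map from $E$ to $\bigoplus_lF^{m_l}=F^\infty$, and $t_n^*t_n-1$ is compact of norm $\leq2^{-n}$. Each $[a_j,t_n]$ is a column of compact operators with summable norms. It is therefore compact, and its norm is $\leq2^{-n}$ when $j\leq n$. Thus $(t_n)$ is a PPV sequence, and its null perturbation $s_n=t_n(t_n^*t_n)^{-1/2}$ has the required properties.
\end{proof}

\subsection{Invariant isometries of small propagation}

We fix a continuous $\Gamma$-invariant pseudometric $d$ on $Z$.

\begin{proposition}\label{Isometry}
Let $E,F$ be essential equivariant modules with $I_x(F)\subset I_x(E)$ for all $x$, and let $r>0$. There is a PPV sequence of $\Gamma$-invariant isometries $S_n\in\maL(E,\wt F)$ of propagation $\leq r$.
\end{proposition}

\begin{proof}
Choose a cutoff function $\chi$, and a locally finite partition of unity $(p_i)_{i\in\N}$ on $Z$ whose supports are compact and of diameter $\leq r$. Put $c_i=(\chi p_i)^{1/2}$. The family $(g\supp c_i)_{g,i}$ is locally finite, and $\sum_{g,i}g(c_i)^2=1$.

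\smallskip
\textbf{Step 1} (\emph{Localize}). The closures $E(i)$ of $c_iE$ and $F(i)$ of $c_iF$ are essential modules. We have $a\in I_x(F(i))$ if and only if $c_i^2a\in I_x(F)$, and likewise for $E$. Hence $I_x(F(i))\subset I_x(E(i))$, and Proposition \ref{Local} gives a PPV sequence of isometries $s_{i,n}:E(i)\to F(i)^\infty$ with compact coordinates.

A compact operator with values in a closed submodule is also compact, and in particular adjointable, as an operator into the ambient module. Indeed, this is clear for operators of rank one. Apply this to the coordinates and to the commutators of $s_{i,n}$. By the fact on columns, $(s_{i,n})_n$ is a PPV sequence of isometries in $\maL(E(i),F^\infty)$.

The map $c_i:E\to E(i)$ is adjointable and commutes with $A$. So the operators $u_{i,n}:=s_{i,n}c_i\in\maL(E,F^\infty)$ form a PPV sequence for each $i$, and $u_{i,n}^*u_{i,n}=c_i^2$. Since the range of $u_{i,n}$ lies in $F(i)^\infty$, we also have
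\begin{equation}\label{vanish}
b\,u_{i,n}=0=u_{i,n}\,b\qquad\text{whenever } b\in M(A)\text{ and }bc_i=0 .
\end{equation}

\smallskip
\textbf{Step 2} (\emph{Translate}). Identify $F^\infty\otimes\ell^2\Gamma\otimes\ell^2\N$ with $\wt F$ by a bijection $\N\times\N\to\N$, and set
$$
S_n\xi:=\sum_{g\in\Gamma,\ i\in\N}g(u_{i,n})\xi\otimes\delta_{g^{-1}}\otimes\delta_i .
$$
The series $\sum_{g,i}g(u_{i,n})^*g(u_{i,n})=\sum_{g,i}g(c_i)^2$ converges strictly to $1$, so $S_n$ is an adjointable isometry. Applying $h\in\Gamma$ to $S_n$ replaces the term of index $(g,i)$ by the term of index $(hg,i)$. So $S_n$ is invariant.

If $d(\supp f,\supp f')>r$, then each set $g\supp c_i$ misses one of the two supports. Hence $fS_nf'=0$ by \eqref{vanish}.

Finally, let $a=fa'$ with $f\in C_c(Z)$ and $a'\in A$. Such elements are dense in $A$. The entry of index $(g,i)$ of $[a,S_n]$ is $g\big([g^{-1}(a),u_{i,n}]\big)$, which is a null sequence in $n$. By \eqref{vanish}, it vanishes unless $g\supp c_i$ meets $\supp f$. This leaves a finite set of indices which does not depend on $n$. So $([a,S_n])_n$ is null.
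\end{proof}

\subsection{From isometries to unitaries}

\begin{proof}[Proof of Theorem \ref{Main}]
Amplification does not change the ideals $I_x$. Proposition \ref{Isometry} thus gives a PPV sequence of invariant isometries $S_n:(\wt E)^\infty\to\wt F$ of propagation $\leq r/4$. Let $j:\wt E\to(\wt E)^\infty$ be the inclusion of the first summand, and let $v$ be the unilateral shift of $(\wt E)^\infty$. Both commute with $A$ and $\Gamma$, and $(j,v):\wt E\oplus(\wt E)^\infty\to(\wt E)^\infty$ is unitary. Therefore
$$
U_n(\xi,\eta):=S_nj\xi+S_nvS_n^*\eta+(1-S_nS_n^*)\eta
$$
defines a PPV sequence of invariant unitaries $U_n:\wt E\oplus\wt F\to\wt F$ of propagation $\leq r/2$. Exchanging the roles of $E$ and $F$ gives such a sequence $U_n':\wt E\oplus\wt F\to\wt E$. We take $V_n=U_n(U_n')^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{BRPPV}]
The submodule $AE_i$ is dense in every fibre, so it is dense in $E_i$ by a partition of unity. Ampleness gives $I_x(E_i)=0$. Apply Theorem \ref{Main} to $E_1$ and $E_2$, using the pseudometric $d_\chi$ of Lemma \ref{Index} and a bound $r<1/N$. If a metric is given, add it to $d_\chi$. Put $W_n=V_n\oplus V_n^*$. The assertions on supports follow from Lemmas \ref{Prop} and \ref{Index}.

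For $\varphi=f\otimes a$ with $f\in C(X)$ and $a\in A$, the operator in the statement is $fV_n^*[a,V_n]\oplus0$, which is a null sequence. These $\varphi$ span a dense subspace of $C(X,A)$.
\end{proof}

\section{Application to Paschke-Higson duality}\label{Duality}

We keep the assumptions of Subsection \ref{StatementDuality}. From the previous section we need only the existence of one isometry as in Proposition \ref{Isometry}.

For an equivariant module $E$, not necessarily essential, put
\begin{align*}
\fD(E)&:=\{T\in\maL(E)\mid [a,T],\ (g(T)-T)a\in\maK(E)\text{ for all }a\in A,\ g\in\Gamma\},\\
\fC(E)&:=\{T\in\fD(E)\mid Ta\in\maK(E)\text{ for all }a\in A\},
\end{align*}
and $\fQ(E):=\fD(E)/\fC(E)$. Note that $\fQ(E^m)=M_m(\fQ(E))$.

An odd Kasparov cycle is a pair $(E,T)$ where $T\in\fD(E)$ is a self-adjoint unitary modulo $\fC(E)$. For an even cycle, one requires in addition that $E=E^+\oplus E^-$ and that $T$ is odd. A cycle is \emph{degenerate} if all of $[a,T]$, $(g(T)-T)a$, $(T-T^*)a$ and $(T^2-1)a$ vanish. We use two general facts about $KK^\Gamma_*(A,B)$, valid for all separable $\Gamma$-algebras $A$ and $B$.
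\begin{itemize}
\item[(K1)] Every class is represented by a cycle whose module is essential \cite[Lemma 3.3]{Meyer}.
\item[(K2)] Equality of classes is the equivalence relation generated by isomorphism, norm-continuous homotopy of $T$ on a fixed module, and addition of degenerate cycles. See \cite[Theorem 19]{Skandalis}, and \cite[Remarques 5.11]{BS} for the equivariant case.
\end{itemize}

The following lemma removes the conditions of invariance and finite propagation. It also deals with the non-essential modules that may occur in (K2). Let $c=\chi^{1/2}$ for a cutoff function $\chi$. By cocompactness $c\in C_c(Z)$, and we regard $C_c(Z)$ as mapped into $A$. Let $E_\es$ be the closure of $AE$.

\begin{lemma}\label{Average}
The formula $\Theta(T)=\sum_{g}g(cTc)|_{E_\es}$ induces a unital $*$-homomorphism $\Theta_E:\fQ(E)\to\fQ(E_\es)$, which is the identity if $E$ is essential. The natural map $Q^*_\Gamma(\maH)\to\fQ(\maH)$ is an isomorphism.
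\end{lemma}

\begin{proof}
The column $R=(g(c))_g:E_\es\to E\otimes\ell^2\Gamma$ is an adjointable isometry, and $\Theta(T)=R^*\diag(g(T))R$. So $\Theta$ is unital and preserves adjoints. Its values are invariant and of finite propagation.

Write $\equiv$ for equality modulo $\maK(E_\es)$. For $a,b\in A$ and $K\in\maK(E)$, the restriction of $aKb$ to $E_\es$ is compact, as one sees on operators of rank one. Now let $a,b\in C_c(Z)A$ and $T,T'\in\fD(E)$. Only finitely many $g$ satisfy $g(c)b\neq0$, and $g(cTc)-Tg(c)^2$ is compact. Hence
\begin{equation}\label{avg}
a\Theta(T)b\equiv aTb .
\end{equation}
Choose $f\in C_c(Z)$ equal to $1$ on every $g\supp c$ with $g(c)a\neq0$ or $g(c)b\neq0$. Then $fa=a$, $a\Theta(\cdot)=a\Theta(\cdot)f$ and $\Theta(\cdot)a=f\Theta(\cdot)a$, and likewise for $b$. By \eqref{avg},
\begin{gather*}
[a,\Theta(T)]=a\Theta(T)f-f\Theta(T)a\equiv f[a,T]f\equiv0,\\
a\Theta(T)\Theta(T')b=a\Theta(T)f^2\Theta(T')b\equiv aTf^2T'b\equiv aTT'b\equiv a\Theta(TT')b .
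\end{gather*}
The first line shows that $\Theta(T)\in\fD(E_\es)$. An element $Y$ of $\fD(E_\es)$ lies in $\fC(E_\es)$ as soon as $aYb\equiv0$ for all $a,b$ as above. So the second line shows that $\Theta$ is multiplicative modulo $\fC(E_\es)$. In the same way, \eqref{avg} shows that $\Theta(\fC(E))\subset\fC(E_\es)$, and that $\Theta(T)-T\in\fC(E)$ if $E$ is essential.

The map $Q^*_\Gamma(\maH)\to\fQ(\maH)$ is injective by definition. It is onto because $\Theta(\fD(\maH))\subset D^*_\Gamma(\maH)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Paschke}]
The formulas of Subsection \ref{StatementDuality} define homomorphisms $\maP_E:K_*(\fQ(E))\to KK^\Gamma_{*+1}(A,C(X))$ for every equivariant module $E$. Indeed, two lifts are joined by a segment, paths in the quotient lift, and $p=0$ and $u=1$ give degenerate cycles. By Lemma \ref{Average}, we have to invert $\maP_\maH$.

\smallskip
\textbf{Step 1} (\emph{Change of module}). Call an adjointable isometry $S:E\to E'$ \emph{admissible} if it is invariant and all $[a,S]$ are compact. Then $\Ad S$ induces a map $S_*:K_*(\fQ(E))\to K_*(\fQ(E'))$. Two admissible isometries $S,S':E\to E'$ induce the same map, because $(S\cos t,S'\sin t):E\to E'\oplus E'$ is a path of admissible isometries. Moreover,
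\begin{equation}\label{natural}
\maP_{E'}\circ S_*=\maP_E .
\end{equation}
For the inclusion of a direct summand this is clear, since we only add a degenerate cycle. The general case follows, because $S$ followed by the inclusion $E'\to E\oplus E'$ induces the same map as the inclusion $E\to E\oplus E'$.

Since $I_x(F)=0$, Proposition \ref{Isometry} gives an admissible isometry $S:E_\es\to\maH$ for every $E$. We obtain a map, independent of $S$,
$$
\iota_E:=S_*\circ(\Theta_E)_*:K_*(\fQ(E))\longrightarrow K_*(\fQ(\maH)).
$$
The maps $\iota_E$ are compatible with isomorphisms of modules and with inclusions of direct summands, since the maps $\Theta_E$ are. As $\iota_\maH$ is the identity, $\iota_{\maH^m}$ is the usual stability isomorphism. By \eqref{natural}, $\maP_\maH\circ\iota_E=\maP_E$ when $E$ is essential.

\smallskip
\textbf{Step 2} (\emph{The inverse map}). For an odd cycle, put $\Phi(E,T):=\iota_E[(1+T)/2]$. For an even cycle, let $u:E^+\to E^-$ be the corner of $T$, and form
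$$
E_\Z:=\cdots\oplus E^+\oplus E^+\oplus E^-\oplus E^-\oplus\cdots,
$$
with $E^+$ in the positions $n\leq0$ and $E^-$ in the positions $n\geq1$. Let $u_\Z$ map position $n$ to position $n+1$, by $u$ if $n=0$ and by the identity otherwise. It defines a unitary of $\fQ(E_\Z)$, and we put $\Phi(E,T):=\iota_{E_\Z}[u_\Z]$.

In both degrees, $\Phi$ is additive and invariant under isomorphisms and norm-continuous homotopies. If $y$ is a degenerate cycle, then the sum $y^\infty$ of countably many copies of $y$ is a cycle, and $y\oplus y^\infty\cong y^\infty$. Hence $\Phi(y)=0$. By (K2), $\Phi$ is well defined on $KK^\Gamma_{*+1}(A,C(X))$.

\smallskip
\textbf{Step 3} (\emph{The two compositions}). For a projection $p\in\fQ(\maH^m)$ we have $\Phi\maP_\maH[p]=\iota_{\maH^m}[p]=[p]$. For a unitary $u\in\fQ(\maH^m)$ we have $u_\Z=1_\Z\cdot(u\oplus1)$, where $u$ acts in position $0$. The class $\iota[1_\Z]$ is the value of $\Phi$ on a degenerate cycle, so it is zero. Hence $\Phi\maP_\maH[u]=\iota_{\maH^m}[u]=[u]$.

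Conversely, by (K1) it suffices to compute $\maP_\maH\Phi(E,T)$ for $E$ essential. In the odd case it equals $\maP_E[(1+T)/2]=[E,T]$. In the even case it equals $\maP_{E_\Z}[u_\Z]$. This cycle is the sum of the cycle defined by $u:E^+\to E^-$, whose class is $[E,T]$, and of the degenerate cycle defined by the shift from the positions $n\neq0$ onto the positions $n\neq1$. So $\Phi$ is inverse to $\maP_\maH$.
\end{proof}

\appendix

\section{Propagation and localized operators}\label{Supports}

All modules here are essential, and $d$ is a continuous $\Gamma$-invariant pseudometric on $Z$. Adjoints and sums clearly preserve a bound on the propagation, and an operator commuting with $A$ has propagation $0$. For $a\in A$, let $\Supp(a)$ be the complement of the largest open set $U$ with $C_0(U)a=0$.

\begin{lemma}\label{Prop}\
\begin{enumerate}
\item If $T$ and $T'$ have propagation $\leq r$ and $\leq r'$, then $TT'$ has propagation $\leq r+r'$.
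\item An operator $T$ has propagation $\leq r$ if and only if $aTa'=0$ whenever $d(\Supp a,\Supp a')>r$. In that case $\Supp(T)\subset\{d\leq r\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $d(\supp f,\supp f')>r+r'+2\delta$ with $\delta>0$. Let $h$ be a bounded continuous function of $d(\cdot,\supp f)$, equal to $1$ where this distance is $\leq r+\delta$ and to $0$ where it is $\geq r+2\delta$. Then $fT(1-h)=0$ and $hT'f'=0$, so $fTT'f'=0$.

(2) If $d(\Supp a,\Supp a')>r$, choose $f,f'\in C_b(Z)$ equal to $1$ on these two sets, with supports still more than $r$ apart. Then $aTa'=afTf'a'$, which proves the direct implication. The converse follows from $\Supp(fa)\subset\supp f$, since the modules are essential. Finally, if $d(z,z')>r$, then $z$ and $z'$ have open neighbourhoods whose closures are more than $r$ apart, so $(z,z')\notin\Supp(T)$.
\end{proof}

\begin{lemma}\label{Index}
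Let $\chi$ be a cutoff function satisfying \eqref{N}. Then
$$
d_\chi(z,z'):=\sup_{g\in\Gamma}|\chi(gz)-\chi(gz')|
$$
is a continuous $\Gamma$-invariant pseudometric, and $\{d_\chi<1/N\}\subset\bigcup_ggW_\chi\times gW_\chi$.
\end{lemma}

\begin{proof}
Locally, the supremum involves only finitely many nonzero functions, so $d_\chi$ is continuous. For a given $z$, the numbers $\chi(gz)$ add up to $1$ and at most $N$ of them are nonzero. Hence $\chi(gz)\geq1/N$ for some $g$. If $d_\chi(z,z')<1/N$, then $\chi(gz')>0$ as well, so both $z$ and $z'$ lie in $g^{-1}W_\chi$.
\end{proof}

\end{document}
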